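# A causality obstruction to non-renormalizable quantum field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz and Fredenhagen defined C\*-algebras of interacting scalar fields by imposing causality and the field equation on unitary local S-matrices. They proposed that these algebras have states whose Taylor series is renormalized perturbation theory. We prove that no such state exists in any spacetime dimension $d\ge3$. More generally, for no Lagrangian and no anomaly cocycle is there a state that is smooth in the local couplings and satisfies the microlocal spectrum condition.

The obstruction applies to each interaction of canonical dimension at least $d+1$. This includes every non-renormalizable polynomial in $d=4$, and $\phi^4$ in every $d\ge5$. For constant coupling we prove that no family of Wightman theories agrees up to $O(\lambda^2)$ with first-order perturbation theory for $\lambda\phi^6$ in $d=4$, or for $\lambda\phi^4$ in $d\ge8$. No regularization and no scattering theory is assumed.

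## 1. Introduction

Bogoliubov [1] describes an interacting quantum field by unitaries $S(F)$, labelled by compactly supported local interactions, which satisfy

$$S(F+G+H)=S(F+G)\,S(G)^{-1}S(G+H)\quad\text{if }\ \operatorname{supp}F\cap J_-(\operatorname{supp}H)=\emptyset. \tag{1}$$

Epstein and Glaser [2] solved (1) in formal power series for all polynomial interactions, renormalizable or not. Buchholz and Fredenhagen [3] took (1) and the field equation as the defining relations of a C\*-algebra. Brunetti, Dütsch, Fredenhagen and Rejzner [5] extended this to curved spacetimes and added the unitary anomalous Master Ward Identity.

This reduces the existence of interacting theories to the existence of suitable states. In [3, §3.2] it is proposed that there are states $\omega$ for which all the functions

$$\lambda\mapsto\omega\big(S(\lambda F_1)^{\sigma_1}\cdots S(\lambda F_r)^{\sigma_r}\big),\qquad \sigma_j=\pm1, \tag{2}$$

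have the Epstein–Glaser series as their Taylor series. The spectrum condition is called the essential missing point in [5, §11]. Recent reviews [6, 7] list the existence of physical states as open.

We disprove the proposal in every dimension $d\ge3$, and show that smoothness and the spectrum condition are incompatible on these algebras (Theorem 2). The cause is a non-existence theorem for a single non-renormalizable interaction (Theorem 1). Theorem 3 is its counterpart in the Wightman framework.

**Previous results.** Fock representations of (1) are known for interactions of degree at most two [4], and for the sine-Gordon model in $d=2$ [8]. The triviality theorems of Aizenman and Fröhlich for $d\ge5$ [9, 10], and of Aizenman and Duminil-Copin for $d=4$ [11], concern limits of ferromagnetic lattice models. They do not exclude a theory with the right perturbation series obtained in another way, for instance with additional heavy fields; see [12]. Baumann's theorem [13] needs no lattice, but assumes equal-time canonical commutation relations. The theorems below need neither assumption.

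**Sources of ideas.** Non-analytic dependence on non-renormalizable couplings has long been expected [14]. Dispersive positivity bounds [15, 16] suggest a reason: causality fixes the sign of certain ultraviolet contributions, so counterterms cannot cancel them. Those arguments require control of scattering amplitudes, which an expansion of local quantities does not provide. Our causality hypothesis is Sorkin's no-signalling condition [17]. Section 5 adapts the wedge positivity and analyticity arguments of [18, 19, 20].

**Scope.** Nothing here excludes $\phi^4$ in $d=4$. Nor do we exclude states that are not smooth in the couplings, or ultraviolet completions with corrections larger than $\lambda^2$, such as $\lambda^2\log\lambda$.

## 2. Results

Throughout, $d\ge3$ and $m\ge0$. Write $x=(t,x_1,y)$, $u=(t+x_1)/2$ and $v=t-x_1$. Both $u$ and $v$ are non-decreasing along future-directed causal curves. Let

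$$K=-(\Box+m^2)=-2\partial_u\partial_v+\nabla_y^2-m^2,$$

with retarded and advanced inverses $\Delta_R,\Delta_A$, and let $\Delta=\Delta_R-\Delta_A$. For $\xi=(q,k,p)$ put $e_\xi=e^{i(qu+kv+p\cdot y)}$ and $\langle\xi\rangle=1+|\xi|$. The forward cone is $\overline V_+=\{q,k\ge0,\ 2qk\ge p^2\}$. Inner products are antilinear in the first argument. The region $O$ is Minkowski space or an open double cone.

### A single interaction

A *Hadamard system* on $O$ consists of:

- unitaries $W(f)$ on a Hilbert space, for real $f\in\mathcal D(O)$, with $W(f)W(h)=e^{-\frac i2\int f\Delta h}\,W(f+h)$ and $W(Kf)=1$;
- a subspace $D$, not necessarily dense, containing a unit vector $\Omega$;
- operators $\Phi_k(g):D\to D$ for $k\ge0$, linear in $g\in\mathcal D(O)$ and symmetric for real $g$.

We write $\phi=\Phi_1$ and require two properties.

**(H1)** On $D$ we have $\Phi_0(g)=\int g$, $\ \frac{d}{ds}W(sf)|_{s=0}=i\phi(f)$, and
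$$[\phi(f),\Phi_k(g)]=-ik\,\Phi_{k-1}(g\,\Delta f).$$

**(H2)** Each $\Phi_{k_1}(x_1)\cdots\Phi_{k_r}(x_r)\Omega$ is a vector-valued distribution. For $\Theta\in\mathcal D(O^r)$, its value on $\Theta\cdot(e_{\xi_1}\otimes\dots\otimes e_{\xi_r})$ decreases rapidly in a conic neighbourhood of $\overline V_+^{\,r}\setminus\{0\}$.

The basic example is the free field with its Wick powers. Condition (H2) follows from the microlocal spectrum condition of [21] for the $2r$-point functions. It also holds in a tempered vacuum theory, where the total momentum lies in a cone.

**Theorem 1.** *In a Hadamard system let $V=\sum_{k\le n}\Phi_k(g_k)$, with real $g_k$ and $g_n\ne0$. Let the $g_k$ be supported in a closed Euclidean ball $\mathcal B$ whose concentric fivefold enlargement lies in $O$. Suppose that*

$$(n-2)(d-2)\ge6. \tag{3}$$

*Then no family of unitaries $S_\lambda$, $0<\lambda\le1$, has both of the following properties.*

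**(C)** *$S_\lambda^*W(h)S_\lambda$ commutes with $W(f)$ whenever $f,h$ have spacelike separated supports, $\operatorname{supp}f\cap J_+(\mathcal B)=\emptyset$ and $\operatorname{supp}h\cap J_-(\mathcal B)=\emptyset$.*

**(E)** *For each $\Psi\in D$ there are vectors $\Psi_\pm$ with $S_\lambda^{\pm1}\Psi=\Psi\pm i\lambda V\Psi+\lambda^2\Psi_\pm+O(\lambda^3)$.*

*For the massive free field in its vacuum, (E) may be replaced by $S_\lambda\Psi=\Psi+i\lambda V\Psi+O(\lambda^2)$ on finite-particle vectors with Schwartz wave functions.*

Condition (3) says that the canonical dimension $n(d-2)/2$ is at least $d+1$. It covers every non-renormalizable pair $(n,d)$ except $(7,3)$ and $(3,7)$. The sign of the interaction plays no role.

### Dynamical algebras

Let $\mathcal F(O)$ be the space of real functionals $F[\phi]=\sum_k\int g_k\phi^k$, with finitely many $g_k\in\mathcal D(O)$. The dynamical algebra $\mathfrak A(O)$ is the universal C\*-algebra generated by unitaries $S(F)$ subject to (1), to $S(c)=e^{ic}$ for constants, and to

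$$S(F)=S\big(F^\psi+\delta L(\psi)\big),\qquad \psi\in\mathcal D(O). \tag{4}$$

Here $F^\psi[\phi]=F[\phi+\psi]$ and $\delta L(\psi)[\phi]=\int(\phi+\tfrac12\psi)K\psi$.

Call a state *smooth* if each function (2) has an asymptotic expansion $\sum_k\lambda^kp_k(F_1,\dots,F_r)$ as $\lambda\downarrow0$, where $p_k$ is a homogeneous polynomial of degree $k$ on finite-dimensional subspaces. No uniformity is required. The *correlation functions* of a smooth state are the multilinear parts of $i^{-r}p_r(F_1,\dots,F_r)$, with all $\sigma_j=1$.

**Theorem 2.**

*(a) No smooth state on $\mathfrak A(O)$ has correlation functions that are distributions satisfying the microlocal spectrum condition. Nor is there a smooth vacuum state with tempered correlation functions. This remains true if only functionals of degree at most $n$ are admitted, where $n$ satisfies (3).*

*(b) For no state are the functions (2) asymptotic to the Epstein–Glaser series, whatever the renormalization and whatever the quasifree Hadamard reference state.*

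*(c) Let $(M,L)$ be any dynamical spacetime and $\zeta$ any anomaly cocycle in the sense of [5]. Neither $\mathfrak A(M,L)$ nor $\mathfrak A(M,L,\zeta)$ has a state in which, for every $G$, the relative S-matrices $F\mapsto S(G)^{-1}S(G+F)$ are smooth and their correlation functions satisfy the microlocal spectrum condition.*

Proposition 7 shows that the algebra $\mathfrak A(\mathbb R^d)$ with $m>0$ does have states, including extensions of the Fock vacuum.

### Wightman theories

Let $m>0$ and let $P$ be a real polynomial of degree $n$. Let $\mathcal W_r^{(0)}+\lambda\mathcal W_r^{(1)}$ be the Wightman functions of first-order perturbation theory for the potential $\lambda\,{:}P(\phi){:}$. They are the first two terms for the field $\phi+\lambda\Delta_R(g\,{:}P'(\phi){:})$, in the adiabatic limit $g\to1$ [2].

**Theorem 3.** *Suppose that $(n-3)(d-2)\ge6$. There is no family of Wightman theories of a Hermitian scalar field, indexed by a sequence $\lambda\downarrow0$, such that*

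$$\mathcal W_r^\lambda(\varphi)=\mathcal W^{(0)}_r(\varphi)+\lambda\mathcal W_r^{(1)}(\varphi)+O(\lambda^2) \tag{5}$$

*for each $r$ and each Schwartz function $\varphi$.*

In four dimensions this covers every non-renormalizable polynomial potential that is bounded below. The field may be part of a theory with any number of other fields.

## 3. Proof of Theorem 1

Suppose that $S_\lambda$ exists. We probe it with a wave whose front is $v_+^{1/2}$. Up to smooth terms, the Hilbert transform of this profile is supported on the other side of the front. Because of this, causality bounds the probability that the wave scatters by $C\lambda^2$. We then show that the coefficient of $\lambda^2$ is infinite.

### 3.1 The square-root front

The integral of $g_n$ over some null line is non-zero. Otherwise $\hat g_n$ would vanish at all spacelike momenta, since $d\ge3$, and hence everywhere by analyticity. After a translation and a rotation,

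$$\int g_n(u,0,0)\,du\ne0,\qquad 0\in\mathcal B. \tag{6}$$

Let $\rho$ be the radius of $\mathcal B$. Then $|u|\le\sqrt2\rho$ on $\mathcal B$. For small $\delta$, the tube $\{|u|\le2\rho,\ |v|+|y|\le2\delta\}$ lies in $O$.

A *step* is a smooth function $\chi(u)$ that rises from $0$ to $1$ on a bounded interval. Note that $[K,\chi]=-2\chi'\partial_v$. Fix a step $\chi_1$ rising in $(-2\rho,-\frac32\rho)$ and a step $\chi_2$ rising in $(\frac32\rho,2\rho)$.

Let $w$ be a distribution supported in $|v|+|y|\le2\delta$, and let $\chi_\pm$ be steps rising in $\pm u>R$. On $|u|<R$,

$$\Delta\big([K,\chi]w\big)=w-\Delta_R\big((\chi-\chi_+)Kw\big)-\Delta_A\big((\chi_--\chi)Kw\big). \tag{7}$$

To see this, apply $\Delta_RK$ to $(\chi-\chi_+)w$, apply $\Delta_AK$ to $(\chi_--\chi)w$, and add.

Choose a real $b_0\in\mathcal D(\{|y|<\delta/2\})$ with $b_0(0)=1$. By Borel's lemma there is a real smooth $b(u,v,y)$, supported in $|v|+|y|\le\delta$, whose Taylor series at $v=0$ is

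$$\sum_{l\ge0}t_l\,(uv/2)^l(\nabla_y^2-m^2)^lb_0,\qquad t_0=1,\quad t_l=\frac{t_{l-1}}{l(l+\frac12)}.$$

Put

$$w=(v+i0)^{1/2}\,b=(v_+^{1/2}+i\,v_-^{1/2})\,b .$$

The recursion says that $v^{-1}\partial_ub-Kb$ vanishes to infinite order at $v=0$. Hence $Kw$ is smooth. Define

$$z_j=[K,\chi_j]w,\qquad f=\operatorname{Re}z_1,\qquad h=\operatorname{Im}z_2,\qquad z=z_2-\operatorname{Re}\big((\chi_1-\chi_2)Kw\big).$$

Then $f$ is supported in $v\ge0$ and $h$ in $v\le0$, and

$$f+ih=z+K\operatorname{Re}\big((\chi_1-\chi_2)w\big). \tag{8}$$

By (7), $\Delta f-v_+^{1/2}b$ and $\Delta h-v_-^{1/2}b$ are smooth.

Let $\ell=\{(0,k,0):k\ge0\}\subset\overline V_+$. Each $z_j$ is a test function times $(v+i0)^{-1/2}$, and the latter has Fourier transform proportional to $k_+^{-1/2}$. So each $\zeta\in\{z_1,z_2,z\}$ has the form $\int\hat\zeta(\xi)e_\xi\,d\xi$ with

$$|\hat\zeta(\xi)|\le C_N\langle\xi\rangle^{-1/2}\,(1+\operatorname{dist}(\xi,\ell))^{-N}\quad\text{for all }N. \tag{9}$$

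### 3.2 Fields on the front

A subscript $\epsilon$ denotes convolution in $v$ with $\epsilon^{-1}\varrho(v/\epsilon)$, where $\varrho\ge0$ is a test function of integral one.

**Lemma 4.** *Let $\zeta\in\{z_1,z_2,z\}$, and let $\Psi$ be a polynomial in the fields applied to $\Omega$.*

*(i) Every monomial in $\phi(\zeta_\epsilon)$ and $\phi(\bar\zeta_\epsilon)$, applied to $\Psi$, stays bounded as $\epsilon\to0$. The vectors $\phi(\zeta_\epsilon)\Psi$ and $\phi(\bar\zeta_\epsilon)\Psi$ converge. Their limits $\phi(\zeta)\Psi$ and $\phi(\bar\zeta)\Psi$ do not depend on $\varrho$.*

*(ii) $S_\lambda^*\phi(\zeta)\Psi=\phi(\zeta)\Psi-i\lambda\lim_{\epsilon\to0} V\phi(\zeta_\epsilon)\Psi+O(\lambda^2)$.*

*Proof.* (i) Take $\theta\in\mathcal D(O)$ equal to $1$ near $\operatorname{supp}\zeta$. The vector

$$\hat\zeta(\xi_1)\cdots\hat\zeta(\xi_r)\,\phi(\theta e_{\xi_1})\cdots\phi(\theta e_{\xi_r})\Psi$$

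decreases rapidly: by (H2) in a conic neighbourhood of $\ell^r$, and by (9) elsewhere. By dominated convergence, $\phi(\zeta_\epsilon)^r\Psi$ converges for every $r$.

By (9), $\hat\zeta$ is square integrable on the mass shell for the invariant measure $dk\,dp/|k|$. Indeed, the part $|k|\ge1$ is bounded by a multiple of $\int|k|^{-2}\langle p\rangle^{-N}dk\,dp$, and $\hat\zeta$ decreases rapidly on the rest. Hence $\zeta_\epsilon$ converges in this $L^2$ norm.

The scalar $[\phi(\eta),\phi(\bar\eta)]$ is bounded by a multiple of the squared $L^2$ norm of $\eta$. Normal ordering therefore bounds all monomials. Finally, apply the identity

$$\|\phi(\bar\eta)\Psi\|^2=\|\phi(\eta)\Psi\|^2+[\phi(\eta),\phi(\bar\eta)]\,\|\Psi\|^2$$

to differences $\eta$ of mollifications. This gives the remaining claims.

(ii) We have $\phi(\zeta)\Psi=\int\Psi_\xi\,d\xi$, where $\Psi_\xi=\hat\zeta(\xi)\phi(\theta e_\xi)\Psi$ decreases rapidly. By (E),

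$$S^*_\lambda\Psi_\xi=\Psi_\xi-i\lambda V\Psi_\xi+\lambda^2\Psi''_\xi+R_\xi(\lambda).$$

Apply the Banach–Steinhaus theorem on the space of test functions supported in $\operatorname{supp}\theta$. It shows that all terms are continuous in $\xi$, and that $\|R_\xi(\lambda)\|\le C\lambda^3\langle\xi\rangle^M$ for some $M$.

The vector $V\Psi_\xi$ decreases rapidly by (H2) and (9). Taking $\lambda=\langle\xi\rangle^{-N}$ with $N$ large shows that $\Psi''_\xi$ does too. Thus $R_\xi(\lambda)$ decreases rapidly, uniformly in $\lambda$. Interpolating between the two bounds gives $\|R_\xi(\lambda)\|\le C\lambda^2\langle\xi\rangle^{-d-1}$. Now integrate over $\xi$. ∎

Part (ii) is the only use of the third-order remainder in (E). In the massive vacuum, $\phi(\zeta)\Psi$ is itself a finite-particle vector with Schwartz wave functions, because (9) also holds for all derivatives of $\hat\zeta$. There the first-order expansion of $S_\lambda$ implies that of $S_\lambda^*$ by unitarity, so (ii) is immediate. This accounts for the last sentence of Theorem 1.

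### 3.3 The causality bound

Lemma 4 defines $X=\phi(f)$, $Y=\phi(h)$ and $Z=\phi(z)$ on $\Omega$ and on $V\Omega$. By (8), $Z=X+iY$ on these vectors. Write $S=S_\lambda$ and $\Omega_\lambda=\Omega+i\lambda V\Omega$.

**Lemma 5.** $\|SX\Omega-X\Omega_\lambda\|=O(\lambda)$.

*Proof. Step 1.* We show that

$$\operatorname{Im}\langle Y\Omega_\lambda,SX\Omega\rangle=O(\lambda^2). \tag{10}$$

Mollify $f$ with a $\varrho$ supported in $v>0$, and $h$ with one supported in $v<0$. Then $f_\epsilon$ and $h_\epsilon$ satisfy the support conditions in (C). So the self-adjoint operators

$$\tilde X=\frac{W(\lambda f_\epsilon)-W(-\lambda f_\epsilon)}{2i\lambda},\qquad \tilde Y=S^*\,\frac{W(\lambda h_\epsilon)-W(-\lambda h_\epsilon)}{2i\lambda}\,S$$

commute. Their norms are at most $1/\lambda$.

Put $\eta=S^*\Omega_\lambda=\Omega+O(\lambda^2)$. Vectors in $D$ are smooth for each one-parameter group of Weyl operators. Use the spectral theorem, the inequalities $|\sin x|\le|x|$ and $|\sin x-x|\le|x|^3$, and Lemma 4(i). Uniformly in $\epsilon$, we get

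$$\tilde X\Omega=\phi(f_\epsilon)\Omega+O(\lambda^2),\qquad \tilde Y\eta=S^*\phi(h_\epsilon)\Omega_\lambda+O(\lambda^2),\qquad \|\tilde X^2\Omega\|+\|\tilde Y^2\eta\|=O(1).$$

It follows that $\|\tilde Y^2\Omega\|\le\|\tilde Y^2\eta\|+\lambda^{-2}\|\eta-\Omega\|=O(1)$. Hence $\|\tilde Y\tilde X\Omega\|^2=\langle\tilde Y^2\Omega,\tilde X^2\Omega\rangle=O(1)$, and

$$\langle\tilde Y\eta,\tilde X\Omega\rangle=\langle\Omega,\tilde Y\tilde X\Omega\rangle+O(\lambda^2).$$

The first term on the right is real. Letting $\epsilon\to0$ gives (10).

*Step 2.* Since $X=Z-iY$, (10) gives

$$\|SX\Omega-X\Omega_\lambda\|^2=\|X\Omega\|^2+\|X\Omega_\lambda\|^2-2\operatorname{Re}\langle S^*Z\Omega_\lambda,X\Omega\rangle+O(\lambda^2). \tag{11}$$

By Lemma 4(ii), the right side equals $c_0+c_1\lambda+O(\lambda^2)$. As $S_\lambda\to1$ strongly on the closure of $D$, we have $c_0=0$.

*Step 3.* It remains to show that $c_1=0$. Now use a single mollifier, and let $X_\epsilon$, $Y_\epsilon$ and $Z_\epsilon=X_\epsilon+iY_\epsilon$ be the mollified fields. With these fields, the three explicit terms on the right of (11) add up to

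$$\|SX_\epsilon\Omega-X_\epsilon\Omega_\lambda\|^2-2\operatorname{Im}\langle Y_\epsilon\Omega_\lambda,SX_\epsilon\Omega\rangle .$$

Let $c_1(\epsilon)$ be the coefficient of $\lambda$ in this expression. By Lemma 4, $c_1(\epsilon)\to c_1$. For fixed $\epsilon$ the first term is $O(\lambda^2)$, so

$$c_1(\epsilon)=\langle\Omega,[X_\epsilon,[Y_\epsilon,V]]\Omega\rangle=-\sum_kk(k-1)\,\langle\Omega,\Phi_{k-2}(g_k\,\Delta f_\epsilon\,\Delta h_\epsilon)\Omega\rangle .$$

Near $\mathcal B$, the function $\Delta f=\Delta_Rf$ is supported in $v\ge0$, and $\Delta h=-\Delta_Ah$ is supported in $v\le0$. Both have bounded derivatives of all orders in $(u,y)$. So $g_k\Delta f_\epsilon\Delta h_\epsilon$ is supported in $|v|\le C\epsilon$, and its Fourier transform is $O(\epsilon\langle(q,p)\rangle^{-N})$ for every $N$.

By (H2) and reality, the localized Fourier transforms of the one-point functions decrease rapidly in a conic neighbourhood of $\ell\cup-\ell$. They are polynomially bounded elsewhere. Hence $c_1(\epsilon)=O(\epsilon)$. ∎

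For $\Xi\in D$ define

$$\mathcal L(\Xi)=\lim_{\epsilon\to0}\langle\Xi,[X_\epsilon,V]\Omega\rangle=\langle\Xi,XV\Omega\rangle-\langle V\Xi,X\Omega\rangle .$$

By (E), $\langle\Xi,SX\Omega-X\Omega_\lambda\rangle=-i\lambda\mathcal L(\Xi)+O(\lambda^2)$. Lemma 5 therefore gives

$$|\mathcal L(\Xi)|\le C\|\Xi\|\qquad\text{for all }\Xi\in D. \tag{12}$$

### 3.4 The contradiction

We test (12) on states of $r=n-1$ particles in narrow beams along the front.

Take non-zero, non-negative functions $\alpha\in\mathcal D((1,2))$ and $\beta\in\mathcal D(\{|p|<\kappa\})$ with $\beta(0)>0$. The number $\kappa$ is fixed below. Let $j=(\Lambda,\nu)$ run over $\Lambda=2,4,8,\dots$ and $\nu\in\mathbb Z^{d-2}$ with $|\nu|\le\delta\sqrt\Lambda$. Define

$$E_\Lambda(u,s,\eta)=\int\alpha(k)\beta(p)\exp i\Big(ks+p\cdot\eta+u\,\frac{p^2+m^2/\Lambda}{2k}\Big)\,dk\,dp,$$

$$e_j(u,v,y)=\Lambda^{(d-2)/4}\,E_\Lambda(u,\Lambda v,\sqrt\Lambda\,y-\nu).$$

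Then $Ke_j=0$. The functions $E_\Lambda$ and their $u$-derivatives converge as $\Lambda\to\infty$ in the Schwartz space of $(s,\eta)$, locally uniformly in $u$. Call the limit $E_\infty$. Call a quantity *negligible* if it is $O(\Lambda^{-N})$ for all $N$, uniformly in $\nu$.

Let $\vartheta(v,y)$ be a smooth cutoff, equal to $1$ for $|v|+|y|\le\frac32\delta$ and to $0$ for $|v|+|y|\ge2\delta$. Put

$$\zeta_j=-2\chi_1'\,\vartheta\,\partial_ve_j,\qquad a_j=\phi(\zeta_j),\qquad a_j^*=\phi(\bar\zeta_j),\qquad \Xi_j=(a_j^*)^r\Omega .$$

We need three facts.

1. The function $(1-\vartheta)e_j$ is negligible in all Schwartz norms in $(v,y)$, together with its $u$-derivatives, locally in $u$. By (7), $\Delta\zeta_j-e_j$ is negligible with all derivatives on compact sets.

2. The function $\zeta_j$ is a fixed test function times a superposition, of polynomially bounded total mass, of waves $e_\xi$ with $\xi\in\overline V_+$ and $|\xi|\ge\Lambda$. By (H2), $a_j^l\Omega$ is negligible for $l\ge1$.

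3. Up to an error negligible in $\max(\Lambda,\Lambda')$,
$$[a_j,a_{j'}^*]=-2i\int\chi_1'\,\partial_ve_j\,\bar e_{j'}=c\,\delta_{\Lambda\Lambda'}\int\beta(p)^2e^{-ip\cdot(\nu-\nu')}dp .$$
Here we apply fact 1 to the beam of higher frequency, and then Plancherel's theorem in $(v,y)$.

By normal ordering and fact 2, $\langle\Xi_j,\Xi_{j'}\rangle$ equals $r!\,[a_j,a^*_{j'}]^r$ up to errors that are summable over all pairs $(j,j')$. By fact 3 and Schur's test, this Gram matrix is bounded on $\ell^2$. So (12) implies

$$\sum_j|\mathcal L(\Xi_j)|^2<\infty. \tag{13}$$

We now compute $\mathcal L(\Xi_j)$. Write $a=a_j$ and $V_i=(\operatorname{ad}a)^iV$. Since $[a,X_\epsilon]$ is a scalar,

$$\langle\Xi_j,[X_\epsilon,V]\Omega\rangle=\sum_{l=0}^r\binom rl\langle\Omega,[X_\epsilon,V_{r-l}]\,a^l\Omega\rangle .$$

Each $V_i$ is a sum of fields whose test functions are supported in $\mathcal B$ and have $C^M$ norms polynomially bounded in $\Lambda$. By Lemma 4(i) and Banach–Steinhaus, $\|X_\epsilon V_i^*\Omega\|$ is polynomially bounded in $\Lambda$, uniformly in $\epsilon$. For $l\ge1$, the quantity

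$$\|V_ia^l\Omega\|^2\le\|a^l\Omega\|\,\|V_i^*V_ia^l\Omega\|$$

is negligible. Thus all terms with $l\ge1$ are negligible, uniformly in $\epsilon$.

By (H1), the term $l=0$ equals $(-i)^nn!\int g_n\,\Delta f_\epsilon\,(\Delta\zeta_j)^r$. The smooth part of $\Delta f$ contributes negligibly, because $e_j^r$ has only $v$-frequencies above $\Lambda$. Hence, up to a negligible error,

$$\mathcal L(\Xi_j)=(-i)^nn!\int g_n\,b\,v_+^{1/2}\,e_j^{\,r}.$$

Substitute $s=\Lambda v$ and $\eta=\sqrt\Lambda y-\nu$. Uniformly in $\nu$,

$$|\mathcal L(\Xi_j)|=n!\,\Lambda^{(n-3)(d-2)/4-3/2}\,\big(|J(\nu/\sqrt\Lambda)|+o(1)\big),$$

where

$$J(y)=b_0(y)\int g_n(u,0,y)\,I(u)\,du,\qquad I(u)=\int s_+^{1/2}E_\infty(u,s,\eta)^r\,ds\,d\eta .$$

For $k>0$, the Fourier transform of $s_+^{1/2}$ is a non-zero constant times $k^{-3/2}$. Therefore, with $c\ne0$,

$$I(u)=c\int\Big(\sum_i k_i\Big)^{-3/2}\,\delta\Big(\sum_i p_i\Big)\,e^{iu\sum_i p_i^2/2k_i}\prod_{i=1}^r\alpha(k_i)\beta(p_i)\,dk_i\,dp_i .$$

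So $I(u)$ is a non-zero multiple of $\int e^{iuq}d\mu(q)$, where $\mu$ is a probability measure on $[0,r\kappa^2/2]$. By (6), $J(0)\neq0$ when $\kappa$ is small. Fix such a $\kappa$.

Since $J$ is continuous, $|J(\nu/\sqrt\Lambda)|$ is bounded below for at least $c'\Lambda^{(d-2)/2}$ values of $\nu$, with $c'>0$. For all large $\Lambda$ we obtain

$$\sum_\nu|\mathcal L(\Xi_{\Lambda,\nu})|^2\ge c''\,\Lambda^{(n-2)(d-2)/2-3},\qquad c''>0 .$$

By (3) the exponent is non-negative. Summing over $\Lambda$ contradicts (13). This proves Theorem 1. ∎

## 4. Proof of Theorem 2

We use the following known consequence of (1) and (4); see [3, §4] and [4, Lemma 4.1]. The unitaries

$$W(f)=S\Big(\int f\phi\Big)\exp\Big(\frac i4\int f(\Delta_R+\Delta_A)f\Big)$$

satisfy the Weyl relations, $W(Kf)=1$, and

$$W(f)S(F)W(f)^{-1}=S(F^{\Delta f}). \tag{14}$$

The proofs only require writing $f=f_0+K\psi$, with $f_0$ later or earlier than a given compact set. They therefore apply in any double cone, and they do not raise the degree of $F$.

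**Lemma 6.** *In the GNS representation of a smooth state there are $D$ and $\Phi_k$ satisfying (H1) with the following properties. For $\Psi\in D$, the vectors $S(\lambda F)^{\pm1}\Psi$ have asymptotic expansions in norm, beginning with $\Psi\pm i\lambda\sum_k\Phi_k(g_k)\Psi$. The correlation functions of the state are those of the $\Phi_k$.*

*Proof.* Let $\Psi(\lambda)=S(\lambda F_1)^{\sigma_1}\cdots S(\lambda F_r)^{\sigma_r}\Omega$. In the expansion of $\langle\Psi(s\lambda),\Psi(t\lambda)\rangle$, the coefficient of $\lambda^k$ is a homogeneous polynomial of degree $k$ in $(s,t)$. So if a finitely supported signed measure $\mu$ annihilates polynomials of degree at most $N$, then

$$\int\Psi(t\lambda)\,d\mu(t)=O(\lambda^{N+1}).$$

Let $\sum_{k\le N}c_k(\lambda)x^k$ interpolate $\Psi(x)$ at $x=0,\lambda,\dots,N\lambda$. By the last estimate, its error at $x=t\lambda$ is $O(\lambda^{N+1})$ for each fixed $t$. Comparing two interpolants gives

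$$c_k(\theta\lambda)-c_k(\lambda)=O(\lambda^{N+1-k})\qquad\text{for each fixed }\theta>0 .$$

Take $\theta=\frac12$ and sum a geometric series. Then $c_k(2^{-j}\lambda)$ converges as $j\to\infty$ to a vector within $O(\lambda^{N+1-k})$ of $c_k(\lambda)$. General $\theta$ shows that this limit $c_k$ is independent of $\lambda$. Hence $\Psi(\lambda)\sim\sum c_k\lambda^k$.

Let $D$ be the span of all coefficients of all such expansions. For any $N\ge k$ there are numbers $\gamma_j$ with

$$c_k=\lambda^{-k}\sum_{j=0}^N\gamma_j\Psi(j\lambda)+O(\lambda^{N+1-k}).$$

Apply $S(\lambda F)^{\pm1}$. The right side again consists of vectors of the type just treated. So $S(\lambda F)^{\pm1}$ has an expansion on $D$ with coefficients in $D$. Negative powers are absent by unitarity.

The same formula shows that the matrix elements of the $l$-th coefficient between vectors of $D$ are polynomials in $F$. They are homogeneous of degree $l$. Thus the zeroth coefficient is the identity, and the first is $\pm i\Phi(F)$ with $\Phi(F)$ linear in $F$. Unitarity makes $\Phi(F)$ symmetric.

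Put $\Phi_k(g)=\Phi(\int g\phi^k)$. For $\Psi,\Psi'\in D$, (14) gives

$$\langle W(-sf)\Psi',S(\lambda F)\Psi\rangle=\langle S(\lambda F^{s\Delta f})^{-1}\Psi',W(sf)\Psi\rangle .$$

Differentiate at $\lambda=0$ and then at $s=0$. This gives the commutator in (H1). The other assertions follow from the definitions. ∎

**Proof of (a).** Lemma 6 and the spectrum condition give a Hadamard system. Choose $F$ of degree $n$ satisfying (3), supported in a small ball $\mathcal B$. Then $S_\lambda=S(\lambda F)$ satisfies (E).

Let $f,h$ be as in (C), regarded as linear functionals. Relation (1) holds for $f$ and $h$ in either order. So $S_\lambda^{-1}S(\lambda F+f)$ and $S_\lambda^{-1}S(\lambda F+h)$ commute. By (1) again, these operators are $S(f)$ and $S_\lambda^{-1}S(h)S_\lambda$. Thus (C) holds, contradicting Theorem 1.

**Proof of (b).** Such a state is smooth. Its correlation functions are those of Wick powers, which satisfy the microlocal spectrum condition [21]. So (a) applies.

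In the original algebra of [3], $W(K\psi)=S(\delta L(\psi))$ is only required to be central. This changes nothing. The expansion gives $\omega(W(\lambda K\psi))=1+O(\lambda^\infty)$, so this central one-parameter group fixes $\Omega$ and is represented trivially.

**Proof of (c).** Choose coordinates in which the metric $g$ of $L$ equals $dt^2-d\mathbf x^2$ at some point. Near that point, the flat metric $g_1=\frac12dt^2-2\,d\mathbf x^2$ satisfies $g_1\le g$ as a quadratic form. For a cutoff $\theta$ of small support, $(1-\theta)g+\theta g_1$ is Lorentzian, with cones contained in those of $g$. It is therefore globally hyperbolic.

Let $G$ make this change of metric and cancel the lower-order terms of $L$ near the point. This is an admissible functional in [5, §2.1]. The new Lagrangian is flat and free on a small double cone $O$, which is causally convex by strong causality.

Apply $S(F)\mapsto S(G)^{-1}S(G+F)$ to polynomials in one field component. This preserves (1) and (4), so it defines a unital homomorphism $\mathfrak A(O)\to\mathfrak A(M,L)$. A state as in (c) would pull back to a state excluded by (a). Finally, $\mathfrak A(M,L,\zeta)$ is a quotient of $\mathfrak A(M,L)$. ∎

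The obstruction is not an inconsistency of the relations themselves.

**Proposition 7.** *For $m>0$, the Fock vacuum on the Weyl operators extends to a state on $\mathfrak A(\mathbb R^d)$.*

*Proof.* Fix finitely many instances of (1) and (4). Form a graph whose vertices are the functionals occurring in them. For each instance of (4), join its two sides by a *shift edge*. For each instance of (1), join $G$, $F+G$, $F+G+H$, $G+H$ in a square, and label each side by the support of the difference of its ends.

Take a partition of unity $\theta_U$ subordinate to small balls $U$. For a given $U$, delete the edges whose labels meet $U$. Along a spanning forest of the remaining graph, choose smooth functions $c_F$ that are unchanged across labelled edges and change by $-\psi$ across shift edges. Let $N_F^U(x,\cdot)$ be the polynomial $\sum_k g_k(x)\phi^k$ of $F$, minus its second-order Taylor polynomial at $c_F(x)$.

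For $x\in U$, the total shift around a cycle leaves the second derivative of this polynomial invariant. So either the shift vanishes at $x$, or the degree at $x$ is at most two and $N_F^U(x,\cdot)=0$. Hence $N^U$ is unchanged across all remaining labelled edges, and is shifted by $\psi$ across all shift edges. Put

$$Q_F=F-\sum_U\int\theta_U(x)\,N_F^U(x,\phi(x))\,dx .$$

This functional has degree at most two, and it equals $F$ if $F$ has degree at most two. The map $F\mapsto Q_F$ respects the chosen instances of (4). For each chosen instance of (1), every sufficiently small ball misses $\operatorname{supp}F$ or $\operatorname{supp}H$. Therefore

$$Q_{F+G+H}-Q_G=(Q_{F+G}-Q_G)+(Q_{G+H}-Q_G).$$

The two summands are supported close to $\operatorname{supp}F$ and $\operatorname{supp}H$, so they remain causally ordered. For $F$ outside the graph, let $Q_F$ be its part of degree at most two.

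By [4], the relations among functionals of degree at most two have a Fock representation extending that of the Weyl operators. Vacuum expectations of words in the $S(Q_F)$ thus define a positive definite function on the free group over $\mathcal F(\mathbb R^d)$ that respects the chosen relations. A pointwise cluster point, as the finite set of relations grows, is the required state. ∎

## 5. Proof of Theorem 3

Suppose the family exists. A polynomial $Q$ in the smeared field is defined in every theory of the family. Write $\langle Q\rangle_\lambda$ for its vacuum expectation, with $\lambda=0$ denoting the free theory. By Banach–Steinhaus, the remainder in (5) is bounded by $\lambda^2$ times a Schwartz seminorm of $\varphi$.

We use only two properties of first-order perturbation theory.

**(P1)** If $Q\Omega=0$ in the free theory, then $\langle Q^*Q\rangle_\lambda=O(\lambda^2)$.

Indeed, for every cutoff $g$ the first-order term is $2\operatorname{Re}\langle Q\Omega,Q^{(1)}\Omega\rangle=0$, where $Q^{(1)}$ is the first-order part of $Q$.

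**(P2)** For $f,h\in\mathcal D$, let $C=[\phi(f),\phi(h)]-\langle[\phi(f),\phi(h)]\rangle_\lambda$. Then $\langle QC\rangle_\lambda=\lambda\langle QC^{(1)}\rangle_0+O(\lambda^2)$, where

$$C^{(1)}=-i\,{:}\big(P''(\phi)-P''(0)\big){:}(\gamma),\qquad \gamma=\Delta_Rf\,\Delta_Ah-\Delta_Af\,\Delta_Rh\in\mathcal D .$$

This follows by applying the commutator in (H1) to $\phi(f)+\lambda\,{:}P'(\phi){:}(g\Delta_Af)$.

### 5.1 Boosts and wedge positivity

Let $U(s)$ implement the boost $\mathsf B_s(u,v,y)=(e^su,e^{-s}v,y)$. Call a function of $(\lambda,s)$ *regular* if it equals $M_0(s)+\lambda M_1(s)+O(\lambda^2)$ uniformly in $s\in\mathbb R$, with $M_0$ and $M_1$ bounded. Sums, products and conjugates of regular functions are regular.

**Lemma 8.** *For any polynomials $Q_1,Q_2$, the function $\langle Q_1\Omega,U(s)Q_2\Omega\rangle_\lambda$ is regular.*

*Proof.* Let $\tau$ be smooth, equal to $0$ below $m^2/4$ and to $1$ above $m^2/2$. Obtain $Q^{\rm hi}$ from $Q$ by multiplying each test function, in momentum space, by $\tau$ of the Minkowski square of the total momentum. Write $Q=\langle Q\rangle_0+Q^{\rm lo}+Q^{\rm hi}$. In the free theory $Q^{\rm lo}\Omega=0$, so $\|Q^{\rm lo}\Omega\|_\lambda=O(\lambda)$ by (P1).

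Terms with a constant factor do not depend on $s$. The term with two low factors is $O(\lambda^2)$. By symmetry it remains to treat a term with a high factor on the right.

Such a term is a sum of Wightman functions evaluated, in momentum space, on functions

$$\overline{\varphi_1(\mathbf p)}\;\varphi_2(\mathsf B_{-s}\mathbf q)\;\chi(\Sigma\mathbf p-\Sigma\mathbf q).$$

Here $\varphi_1,\varphi_2$ are Schwartz functions and $\Sigma$ denotes total momentum. The factor $\chi\in\mathcal D$ equals $1$ near $0$, and may be inserted by translation invariance.

On the support, $(\Sigma\mathbf q)^2\ge m^2/4$. So the product of the two light-cone components of $\Sigma\mathbf q$ is bounded below, which gives $\langle\mathbf p\rangle\langle\mathsf B_{-s}\mathbf q\rangle\ge c\,e^{|s|}$. Any derivative of the function, multiplied by any polynomial, is

$$O\big(e^{N|s|}\langle\mathbf p\rangle^{-L}\langle\mathsf B_{-s}\mathbf q\rangle^{-L}\big)$$

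for some $N$ and all $L$. Hence these test functions form a bounded set in Schwartz space, and (5) holds uniformly on them. ∎

Let $\mathcal R=\{u>0,\ v<0\}$ be the right wedge, and let $j(u,v,y)=(-u,-v,y)$. Let $Q\mapsto Q'$ be the antilinear multiplicative map with $\phi(f)'=\phi(\bar f\circ j)$.

We use the Bisognano–Wichmann theorem [22], whose proof does not depend on $d$. For $Q$ localized in $\mathcal R$, the function $U(s)Q\Omega$ has a bounded continuous extension to $0\le\operatorname{Im}s\le\pi$, holomorphic in the interior, and $U(i\pi)Q\Omega=(Q^*)'\Omega$. Therefore

$$(Q_1,Q_2):=\langle Q_1'Q_2\rangle=\langle U(i\pi/2)Q_1\Omega,\,U(i\pi/2)Q_2\Omega\rangle$$

is a positive semidefinite form on polynomials localized in $\mathcal R$.

Choose a real $f\in\mathcal D(\mathcal R)$ with $\Delta f\ne0$, and let $h$ be its time reflection. Put $A=\phi(f)$, $B=\phi(h)$ and $B_s=U(s)BU(-s)$. Let $C_s$, $C_s^{(1)}$ and $\gamma_s$ be the objects of (P2) for the commutator $[A,B_s]$. Define

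$$G(s)=\langle AB_s\rangle,\qquad E(s)=(AB_s,AB_s),\qquad T(s)=(B_sA,AB_s),\qquad N(s)=(C_s,C_s)\ge0 .$$

By locality, $E(s)=\langle AA'\Omega,U(s)BB'\Omega\rangle=(B_sA,B_sA)$. So $E$ and $G$ are regular by Lemma 8, and $|T|\le E$ by Cauchy–Schwarz. Expanding the commutators gives

$$N=2E-2\operatorname{Re}T-4(\operatorname{Im}G)^2,\qquad T=E+2iG\operatorname{Im}G-(C_s,AB_s). \tag{15}$$

### 5.2 The free-field estimate

**Lemma 9.** *As $s\to+\infty$, we have $\|\gamma_s\|_{L^1}=O(e^{-s})$, and $(C_s^{(1)},C_s^{(1)})_0\ge c\,e^s$ for some $c>0$.*

*Proof.* Parametrize the mass shell by $(q,p)$, with $k=(p^2+m^2)/2q$. Since $m>0$, the function $q^{-1}\hat f\,e^{ikv}$ is Schwartz in $(q,p)$, locally uniformly in $v$. Hence $\Delta f$, and therefore $\Delta_Rf$, decreases rapidly in $(u,y)$, locally uniformly in $v$. Moreover,

$$\psi(u,y):=\Delta_Rf(u,0,y)=\Delta f(u,0,y)$$

is not identically zero. Time reflection gives $\Delta_Ah(u,v,y)=\Delta_Rf(-v/2,-2u,y)$.

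Put $\Lambda=e^s$. For large $s$ the second term of $\gamma_s$ vanishes, and

$$\gamma_s(u,v/\Lambda,y)=\Delta_Rf(u,v/\Lambda,y)\;\Delta_Ah(u/\Lambda,v,y).$$

On the support of this function, $u$ and $-v$ are bounded below by a positive constant, while $u/\Lambda$ and $v/\Lambda$ are bounded. So the function decreases rapidly in $(u,v,y)$, uniformly in $\Lambda$. It converges locally uniformly to $\psi(u,y)\psi(-v/2,y)$. The first claim follows.

Let $r=n-2\ge2$. Different particle numbers are orthogonal for $(\cdot,\cdot)_0$. So $(C_s^{(1)},C_s^{(1)})_0$ is at least a fixed positive multiple of

$$\iint\gamma_s(x)\gamma_s(x')\,w_m(\sigma)^r\,dx\,dx',\qquad \sigma^2=2(u+u')|v+v'|+|y-y'|^2 .$$

Here $w_m(\sigma)$ is the free two-point function at spacelike distance $\sigma$. The function $\sigma^{d-2}w_m(\sigma)$ is bounded and has a positive limit at $0$.

Rescale $v$ and $v'$ by $\Lambda^{-1}$, and $y-y'$ by $\Lambda^{-1/2}$. Put $\mu=(n-3)(d-2)/2$. By dominated convergence, $\Lambda^{2-\mu}$ times the integral tends to a positive multiple of

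$$\int dy\,\Big(\iint\frac{\psi(u,y)\psi(u',y)}{(u+u')^{\mu}}\,du\,du'\Big)^2 .$$

The inner double integral equals

$$\Gamma(\mu)^{-1}\int_0^\infty a^{\mu-1}\Big(\int e^{-au}\psi(u,y)\,du\Big)^2da .$$

By uniqueness of the Laplace transform, it is positive unless $\psi(\cdot,y)=0$. So the limit is positive. By hypothesis $\mu-2\ge1$, which gives the second claim. ∎

### 5.3 A sum rule

Put

$$\kappa(s)=e^{-s}\int_{-\infty}^se^{-\sigma^2}d\sigma,\qquad \kappa_1(s)=\kappa(s)+\kappa(s-i\pi)=e^{-s}\int_{s-i\pi}^{s}e^{-\sigma^2}d\sigma .$$

On the real line $\kappa$ is positive. It behaves like $\sqrt\pi\,e^{-s}$ at $+\infty$ and has Gaussian decay at $-\infty$. The function $\kappa_1$ has Gaussian decay at both ends.

By (5), $T=T_0+\lambda T_1+\tilde T$. Here $T_0$ and $T_1$ grow at most exponentially, and $|\tilde T(s)|\le C\lambda^2e^{M|s|}$ for some $M$.

**Lemma 10.** $\displaystyle\int2\kappa\operatorname{Re}\tilde T\,ds=\int\kappa_1\tilde T\,ds=O(\lambda^2).$

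*Proof.* Let $\Psi(z)=U(z)B\Omega$, so that $\Psi(s+i\pi)=B'_s\Omega$. Let $R$ be the closure of the symmetric operator $A'A$, and let $R_l=R\,1_{[0,l]}(|R|)$. The function

$$z\mapsto\langle\Psi(\bar z+i\pi),R_l\Psi(z)\rangle$$

is bounded and continuous on the strip, and holomorphic in its interior.

As $l\to\infty$, its boundary values at $s$ and $s+i\pi$ tend to $T(s)$ and $\overline{T(s)}$. By temperedness they are bounded by an exponential in $|s|$, uniformly in $l$. Put $k_\epsilon(s)=\kappa(s)e^{-\epsilon s^2}$. Shift the contour and then let $l\to\infty$. This gives

$$\int k_\epsilon(s)\,\overline{T(s)}\,ds=\int k_\epsilon(s-i\pi)\,T(s)\,ds .$$

Comparing coefficients of $\lambda$ shows that this identity also holds for $T_0$ and $T_1$, and hence for $\tilde T$.

To let $\epsilon\to0$ at fixed $\lambda$, it suffices that $\tilde T$ be bounded for $s\ge0$. We know that $T$ is bounded. By (15) and (P2), $T_0$ is bounded, and $T_1$ differs from a bounded function by $-\overline{\langle A'B_s'C_s^{(1)}\rangle_0}$. By Wick's theorem, this last expectation is a constant times

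$$\int\gamma_s(x)\,\langle A'\phi(x)\rangle_0\,\langle B_s'\phi(x)\rangle_0\,dx .$$

The last two factors are bounded uniformly in $x$ and $s$. So the integral is $O(e^{-s})$ by Lemma 9.

Dominated convergence now gives $\int\kappa(s)\overline{\tilde T}\,ds=\int\kappa(s-i\pi)\tilde T\,ds$. Adding $\int\kappa\tilde T\,ds$ proves the equality. The bound follows from the Gaussian decay of $\kappa_1$. ∎

### 5.4 Conclusion

We have $N(s)=([A,B_s],C_s)$, and $[A,B_s]$ is a scalar in the free theory. By (P2), $N(s)=O(\lambda^2)$ for each fixed $s$. So the terms of order $0$ and $1$ in the first formula of (15) cancel. Since $E$ and $G$ are regular,

$$N=-2\operatorname{Re}\tilde T+O(\lambda^2)$$

uniformly in $s$. Lemma 10 gives

$$\int\kappa(s)N(s)\,ds\le C\lambda^2. \tag{16}$$

On the other hand, let $Q$ be localized in $\mathcal R$ with $(Q,Q)_0>0$. Cauchy–Schwarz and (P2) give

$$\liminf_{\lambda\to0}\lambda^{-2}N(s)\ge\frac{|(Q,C_s^{(1)})_0|^2}{(Q,Q)_0}.$$

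By the Reeh–Schlieder theorem, the vectors $Q\Omega$ with $Q$ localized in $\mathcal R$ are dense in Fock space. They form a boost-invariant subspace of the domain of $U(i\pi/2)$, hence a core. So the vectors $U(i\pi/2)Q\Omega$ are dense.

Take the supremum over $Q$ and use Lemma 9. For large $s$,

$$\liminf_{\lambda\to0}\lambda^{-2}N(s)\ge(C_s^{(1)},C_s^{(1)})_0\ge c\,e^s .$$

Since $\kappa(s)e^s\to\sqrt\pi$, Fatou's lemma gives $\lambda^{-2}\int\kappa N\,ds\to\infty$. This contradicts (16) and proves Theorem 3. ∎

## References

1. N. N. Bogoliubov, D. V. Shirkov, *Introduction to the Theory of Quantized Fields*, Interscience, 1959.
2. H. Epstein, V. Glaser, The role of locality in perturbation theory, *Ann. Inst. H. Poincaré A* 19 (1973) 211.
3. D. Buchholz, K. Fredenhagen, A C\*-algebraic approach to interacting quantum field theories, *Commun. Math. Phys.* 377 (2020) 947; arXiv:1902.06062.
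4. D. Buchholz, K. Fredenhagen, Dynamical C\*-algebras and kinetic perturbations, *Ann. Henri Poincaré* 22 (2021) 1001; arXiv:2008.02034.
5. R. Brunetti, M. Dütsch, K. Fredenhagen, K. Rejzner, The unitary Master Ward Identity: time slice axiom, Noether's theorem and anomalies, *Ann. Henri Poincaré* 24 (2023) 469; arXiv:2108.13336.
6. R. Brunetti, K. Fredenhagen, K. Rejzner, Perturbative algebraic quantum field theory and beyond, arXiv:2512.14227.
7. K. Rejzner, Algebraic quantum field theory, arXiv:2610.37904, §10.5.
8. D. Bahns, K. Fredenhagen, K. Rejzner, Local nets of von Neumann algebras in the sine-Gordon model, *Commun. Math. Phys.* 383 (2021) 1.
9. M. Aizenman, Geometric analysis of $\phi^4$ fields and Ising models, *Commun. Math. Phys.* 86 (1982) 1.
10. J. Fröhlich, On the triviality of $\lambda\phi^4_d$ theories and the approach to the critical point in $d\ge4$ dimensions, *Nucl. Phys. B* 200 (1982) 281.
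11. M. Aizenman, H. Duminil-Copin, Marginal triviality of the scaling limits of critical 4D Ising and $\phi_4^4$ models, *Ann. of Math.* 194 (2021) 163.
12. A. Ragin, Could four-dimensional $\phi^4$ theory exist beyond the usual triviality arguments?, arXiv:2610.12672.
13. K. Baumann, On relativistic irreducible quantum fields fulfilling CCR, *J. Math. Phys.* 28 (1987) 697.
14. K. Symanzik, Renormalization problem in nonrenormalizable massless $\Phi^4$ theory, *Commun. Math. Phys.* 45 (1975) 79.
15. A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis, R. Rattazzi, Causality, analyticity and an IR obstruction to UV completion, *JHEP* 10 (2006) 014.
16. B. Bellazzini, J. Elias Miró, R. Rattazzi, M. Riembau, F. Riva, Positive moments for scattering amplitudes, *Phys. Rev. D* 104 (2021) 036006.
17. R. D. Sorkin, Impossible measurements on quantum fields, arXiv:gr-qc/9302018.
18. J. Maldacena, S. H. Shenker, D. Stanford, A bound on chaos, *JHEP* 08 (2016) 106.
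19. T. Hartman, S. Kundu, A. Tajdini, Averaged null energy condition from causality, *JHEP* 07 (2017) 066.
20. S. Caron-Huot, Analyticity in spin in conformal theories, *JHEP* 09 (2017) 078.
21. R. Brunetti, K. Fredenhagen, M. Köhler, The microlocal spectrum condition and Wick polynomials of free fields on curved spacetimes, *Commun. Math. Phys.* 180 (1996) 633.
22. J. J. Bisognano, E. H. Wichmann, On the duality condition for a Hermitian scalar field, *J. Math. Phys.* 16 (1975) 985.
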